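# Linear fractional stable motion and heavy-tailed sums with long memory: persistence asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the linear fractional stable motion with stability index 1 < α < 2 and self-similarity index 1/α < H < 1. We prove that, for any kernel and any skewness of the noise, the probability of staying below a fixed positive level up to time T is (c + o(1))T^{H−1}, with 0 < c < ∞. The same asymptotics is obtained for partial sums of linear sequences with long memory and heavy-tailed innovations. Both results follow from a criterion for non-Gaussian processes with stationary increments.

## 1. Introduction.

We study the probability

$$p_T(y)=P\{\xi(t)\le y,\ 0\le t\le T\},\quad T\to\infty, \tag{1.1}$$

for processes that combine long memory with heavy tails. The basic example is the linear fractional stable motion, LFSM,

$$\xi(t)=\int [k(t-s)-k(-s)]\,L(ds),\qquad k(u)=a u_+^d+b u_-^d,\quad d=H-1/\alpha. \tag{1.2}$$

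Here $(a,b)\ne(0,0)$, $L$ is a two-sided centered $\alpha$-stable Lévy process, $1<\alpha<2$ and $1/\alpha<H<1$. The process is $H$-self-similar and has stationary increments. The inequality $H>1/\alpha$ is the condition for its paths to be continuous (Samorodnitsky and Taqqu, 1994).

For self-similar processes with stationary increments, scaling arguments predict

$$p_T(y)=T^{H-1+o(1)} \tag{1.3}$$

(Ding and Yang, 1995; Krug et al, 1997), and the prediction was conjectured to hold beyond the Gaussian case (see Kallabis and Krug, 1999). Molchan (1999) proved (1.3) for the fractional Brownian motion, and Mönch (2026) obtained the sharp asymptotics for $H<1/2$. Non-Gaussian cases with light tails were treated by Castell et al (2013), Aurzada et al (2018) and Aurzada and Mönch (2019). For surveys see (Bray et al, 2013; Aurzada and Simon, 2015).

With heavy tails, (1.3) can be false. The process $L$ itself has $H=1/\alpha$, but its exponent is $P(L(1)>0)$ (Bingham, 1973). This exceeds $1-H$ whenever $L$ has negative jumps. The method of Aurzada et al (2018) gives the upper bound in (1.3) for positively associated increments, but a matching lower bound requires light tails. To our knowledge, even the exponent of LFSM has remained unknown.

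We also treat the discrete analogue of (1.2),

$$\xi(n)=X_1+\dots+X_n,\qquad X_i=\sum_{l\ge0}c_l\,\varepsilon_{i-l}. \tag{1.4}$$

The $\varepsilon_i$ are i.i.d. and centered, and $n^{-1/\alpha}(\varepsilon_1+\dots+\varepsilon_n)$ converges to a nondegenerate $\alpha$-stable law, $1<\alpha\le2$. As for FARIMA sequences,

$$c_l\sim c\,l^{d-1},\quad c\neq0,\qquad c_{l+1}-c_l=O(l^{d-2}),\qquad H=d+1/\alpha\in(0,1).$$

We assume that either $d>0$, or else $d<0$, $\alpha=2$, $\sum c_l=0$ and $E|\varepsilon_0|^q<\infty$ for some $q>1/H$.

**Proposition 1.** For the process (1.2) there is $\kappa\in(0,\infty)$ such that

$$p_T(y)\sim\kappa\,y^{(1-H)/H}\,T^{H-1}\quad\text{for all } y>0.$$

For the process (1.4) and any $y\ge0$, one has $p_T(y)\sim V(y)T^{H-1}$ with $0<V(y)<\infty$.

Thus the exponent of LFSM does not depend on the skewness of $L$. In the symmetric case it tends to $1-1/\alpha$ as $H\downarrow1/\alpha$, whereas the exponent of $L$ is $1/2$. We do not find $\kappa$ explicitly.

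Proposition 1 is a particular case of the following criterion. Let the time set be $[0,\infty)$ or $\{0,1,\dots\}$, let $0\le\gamma<H<1$, and put

$$w_j(t)=2^{jH}\max(1,2^{-j}t)^\gamma,\qquad u_0=w_0,\qquad u_j(t)=w_j(t)\min(1,2^{-j}t),\quad j\ge1.$$

**Proposition 2.** Let $\xi=\sum_{j\ge0}\zeta_j$, where the $\zeta_j$ are independent processes with continuous paths. Let $Y_j$ be the least constant such that $|\zeta_j|\le Y_ju_j$. Suppose that

a) $\xi(0)=0$, $\xi$ is centered and has stationary increments, and $E\sup_{[0,T]}\xi\sim mT^H$ with $0<m<\infty$;

b) $\sup_jEY_j^q<\infty$ for some $q>(1-\gamma)/(H-\gamma)$;

c) $\liminf_{j\to\infty}P\{\zeta_j(t)\le-Ku_j(t)\text{ for all }t\}>0$ for every $K$.

Then there is a finite nondecreasing function $V\not\equiv0$ such that $T^{1-H}p_T(y)\to V(y)$ at its continuity points $y>0$. In discrete time the convergence holds for all $y\ge0$, and $V(0)>0$.

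Our starting point is the functional

$$F_n=\sum_{i=1}^n(\xi_i-M_{i-1})_+ ,$$

where $M_i$ is the running maximum of the $\xi_i$. Molchan (2018) applied it to Gaussian fields, and a related identity for sequences appears in (Aurzada et al, 2018). The functional gives the mean size of a record increment. With heavy tails this mean could come from rare, very large increments, as it does for $L$, and it would then not determine (1.1). The main new step is to exclude this under b).

To pass from bounds to a limit we penalize by the maximum, as in (Roynette et al, 2006), and adapt the comparison argument for one-dimensional Gibbs states of Bricmont et al (1979).

## 2. Preliminaries.

All time intervals are intersected with the time set, and $T\ge1$. Positive constants $c,C$ do not depend on $j$ or $T$. Put

$$\theta=1-H,\quad\beta=H-\gamma,\quad M[s,t]=\sup_{[s,t]}\xi,\quad M(T)=M[0,T].$$

The condition on $q$ reads $q>1+\theta/\beta$, and it implies $qH>1$. We shall use the inequalities

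$$u_i\le w_i\le2^{-\beta(j-i)}w_j\ \ (i\le j),\qquad u_i(t)\le2^{-i\theta}t,\quad \tfrac12u_i\le u_{i+1}\le2u_i\ \ (i\ge1). \tag{2.1}$$

Let $\xi_{\le j}=\sum_{i\le j}\zeta_i$ and $\xi_{>j}=\sum_{i>j}\zeta_i$. By b) and (2.1), the variables

$$N_j=\sup_t|\xi_{\le j}(t)|/w_j(t)\qquad\text{and}\qquad\sup_{t>0}2^{j\theta}|\xi_{>j}(t)|/t$$

are bounded in $L^q$ uniformly in $j$. It follows that for every $K$ there are $c,K',j_0$ such that, for $j\ge j_0$, each of the following events has probability at least $c$:

$$\xi_{\le j}\le-Kw_j\ \text{ on }[2^j,\infty), \tag{2.2}$$

$$\xi_{>j}(t)\le-K2^{-j\theta}t\ \text{ on }[0,2^j], \tag{2.3}$$

$$-K'u_j\le\zeta_j\le-Ku_j. \tag{2.4}$$

For (2.2) and (2.3), apply c) with a larger constant to $\zeta_j$, respectively $\zeta_{j+1}$, and bound the independent remainder by Chebyshev's inequality. For (2.4), combine c) with Chebyshev's inequality for $Y_j$.

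**Lemma 3.** Assume a). For an integer $\tau\ge1$ and $T\ge\tau$ put $D_{\tau,T}=M[0,T]-M[\tau,T]$. Then

$$ED_{\tau,T}\le C\tau T^{-\theta},\qquad ED_{1,T}\sim HmT^{-\theta}. \tag{2.5}$$

**Proof.** Divide $[0,n\tau]$ into $n$ blocks of length $\tau$, numbered from right to left. Let $\xi_i$ be the maximum over the $i$-th block, $M_0=\xi(n\tau)$ and $M_i=\max(M_{i-1},\xi_i)$. Then $F_n=M(n\tau)-\xi(n\tau)$. Since the increments are stationary, the $i$-th term of $F_n$ is distributed as $D_{\tau,i\tau}$. Therefore

$$\sum_{i=1}^nED_{\tau,i\tau}=EM(n\tau).$$

The variable $D_{\tau,T}=(M[0,\tau]-M[\tau,T])_+$ is nonincreasing in $T$. Taking $n=\lfloor T/\tau\rfloor$ gives the first relation. The second follows from the monotone density theorem. ∎

The next two lemmas reduce Proposition 1 to Proposition 2. The process (1.4) has the integral form (1.2), with $k(u)=\sum_{0\le l\le u}c_l$ and $L=\sum\varepsilon_s\delta_s$. In this case derivatives mean differences and $ds$ is the counting measure. For both models

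$$|k^{(n)}(u)|\le C|u|^{d-n},\quad n=0,1,2, \tag{2.6}$$

with $1+|u|$ in place of $|u|$ in discrete time.

Put $f_t(s)=k(t-s)-k(-s)$ and $\xi_B(t)=\int_Bf_t\,dL$. Define $\zeta_j=\xi_{B_j}$, where

$$B_0=[-1,1],\qquad B_j=\{2^{j-1}<|s|\le2^j\}.$$

Take $\gamma=d$ if $d>0$ and $k$ does not vanish identically on $(0,\infty)$. Otherwise take $\gamma=0$.

**Lemma 4.** The processes (1.2) and (1.4) satisfy a) and b).

**Proof.** If $d>0$, then $(1-\gamma)/(H-\gamma)\le\alpha(1-d)<\alpha$. In this case take $q\in(\alpha(1-d),\alpha)$ for $\alpha<2$, and $q=2$ for $\alpha=2$. If $d<0$, take $q$ from the assumptions on (1.4). In all cases

$$\Big\|\int f\,dL\Big\|_q\le C\Big(\int|f|^\alpha ds\Big)^{1/\alpha}. \tag{2.7}$$

For stable $L$ this is scaling, and for $\alpha=2$ it is the Marcinkiewicz–Zygmund inequality. In the remaining case $P(|\varepsilon_0|>x)\le Cx^{-\alpha}$. Truncating the summands at level $x$ then gives $P(|\sum f(s)\varepsilon_s|>x)\le Cx^{-\alpha}\sum|f(s)|^\alpha$, which implies (2.7).

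By (2.6), $\int|f_t|^\alpha ds\le Ct^{\alpha H}$. Hence $\|\xi_B(t)-\xi_B(t')\|_q\le C|t-t'|^H$ for any $B$. As $qH>1$, Kolmogorov's criterion gives continuous paths and

$$\big\|\sup\nolimits_{[0,T]}|\xi_B|\big\|_q\le CT^H. \tag{2.8}$$

For (1.2), condition a) now follows from self-similarity. For (1.4), the finite-dimensional laws of $T^{-H}\xi(\lfloor Tt\rfloor)$ converge to those of an LFSM, or of a fractional Brownian motion if $\alpha=2$ (Davydov, 1970; Astrauskas, 1983). The moment bounds give tightness and uniform integrability of the maximum. This proves a).

To prove b), put $r=2^j$ and consider three ranges of $t$.

Let $t\le r/4$ and $j\ge1$. By (2.6) and (2.7), $\|\zeta_j^{(n)}(t)\|_q\le Cr^{H-n}$ for $n=1,2$. Therefore

$$\sup_{0<t\le r/4}|\zeta_j(t)|/t\le|\zeta_j'(0)|+\int_0^{r/4}|\zeta_j''(t)|\,dt$$

has $L^q$ norm at most $Cr^{H-1}$.

On the rest of $[0,2r]$ we have $u_j\ge cr^H$, and (2.8) applies.

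For $t\ge2r$ write $\zeta_j(t)=k(t)L(B_j)+g(t)$. Here $|k(t)|\le Cr^d(t/r)^\gamma$ and $\|L(B_j)\|_q\le Cr^{1/\alpha}$. Moreover $\|g(2r)\|_q\le Cr^H$, and

$$\|g'(t)\|_q=\Big\|\int_{B_j}[k'(t-s)-k'(t)]L(ds)\Big\|_q\le Cr^{1+1/\alpha}t^{d-2}.$$

Integration gives $\|\sup_{t\ge2r}|g|\|_q\le Cr^H$. Thus $\|Y_j\|_q\le C$. ∎

The same proof applies when $B_j$ is replaced by one of its two component intervals.

**Lemma 5.** The processes (1.2) and (1.4) satisfy c).

**Proof.** Let $r=2^j$ be large. Take $I=[-r,-r/2)$, except for (1.2) with $a=0$, where we take $I=(r/2,r]$. The values $f_t(s)$, $t>0$, $s\in I$, all have the same sign, and

$$\inf_I|f_t|\ge c\,r^{-1/\alpha}u_j(t),\qquad\sup_I|f_t|+\operatorname{Var}_If_t\le C\,r^{-1/\alpha}u_j(t), \tag{2.9}$$

where Var is the total variation in $s$. For the first choice of $I$ this follows from $f_t(s)=\int_0^tk'(v-s)\,dv$, because $k'(v-s)$ has a fixed sign and is of order $(r+v)^{d-1}$, while $|k''(v-s)|\le C(r+v)^{d-2}$. For the second choice it follows from $f_t(s)=b[(s-t)_+^d-s^d]$.

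Given $v>0$, consider the event that the path of $L$ on $I$, started from 0, stays within $r^{1/\alpha}$ of the line with slope $\pm vr^{1/\alpha-1}$. The sign is chosen opposite to that of $f_t$. On this event, integration by parts and (2.9) give

$$\xi_I\le(C-cv)u_j.$$

The probability of this event is bounded away from 0 for large $j$. By scaling and the invariance principle, it suffices to show that a centered stable process stays within distance $2/3$ of a given line on a fixed interval with positive probability. Divide the interval into short steps. Since $\alpha>1$, the drift over one step is negligible relative to the fluctuations. Hence, with positive probability, the increment of the deviation from the line has a prescribed sign and the deviation oscillates by less than $1/3$. At each step prescribe the sign opposite to the current deviation.

Finally, $\zeta_j-\xi_I$ is independent of $\xi_I$ and is at most $Cu_j$ with probability at least $1/2$. It remains to take $v$ large. ∎

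## 3. Proof of the main result.

From now on we assume a), b), c).

### The upper bound

For $\lambda\ge1$ put

$$\varphi_j(\lambda)=P\{\xi\le\lambda w_j\text{ on }[0,T]\},\qquad\psi_j(\lambda)=P\{\xi_{>j}\le\lambda w_j\text{ on }[0,T]\}.$$

We show that

$$\varphi_j(\lambda)+\psi_j(\lambda)\le C\lambda^{\theta/\beta}(2^j/T)^\theta,\quad j\ge0. \tag{3.1}$$

Choose $K_1$ with $P(N_j\le K_1)\ge1/2$ for all $j$. By independence,

$$\psi_j(\lambda)\le2\varphi_j(\lambda+K_1),\qquad\varphi_j(1)\le E\psi_j(1+N_j). \tag{3.2}$$

Let $Q=\sup_{j\ge j_0}2^{-j\theta}\varphi_j(1)\le1$, where $j_0$ will be chosen below. By (2.1), $\lambda w_j\le w_{j+n}$ if $2^{n\beta}\ge\lambda$. Hence

$$\varphi_j(\lambda)+\psi_j(\lambda)\le C_1\lambda^{\theta/\beta}2^{j\theta}Q,\quad j\ge j_0, \tag{3.3}$$

where $C_1$ does not depend on $j_0$. Since $\theta/\beta<q$, we can fix $K$ such that $C_1E[(1+N_j)^{\theta/\beta};N_j>K]\le1/2$ for all $j$. Then (3.2) and (3.3) give

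$$\varphi_j(1)\le\psi_j(1+K)+2^{j\theta}Q/2. \tag{3.4}$$

Now choose $j_0$ so that (2.2) applies with $K+2$ in place of $K$. That event is independent of the event defining $\psi_j(1+K)$. If both occur and $T\ge2^j$, then $M[2^j,T]\le-2^{jH}$, and so $D_{2^j,T}\ge2^{jH}$. By Lemma 3,

$$\psi_j(1+K)\le C2^{-jH}ED_{2^j,T}\le C(2^j/T)^\theta.$$

The resulting bound is trivial for $T<2^j$. Substituting it in (3.4), we get $Q\le CT^{-\theta}+Q/2$. This proves (3.1) for $j\ge j_0$. For $j<j_0$ use $w_j\le w_{j_0}$ and (3.2).

In particular, the event

$$A_\lambda=\{\xi\le\lambda w_0\text{ on }[0,T]\}\supseteq\{M(T)\le\lambda\}$$

has probability at most $C\lambda^{\theta/\beta}T^{-\theta}$.

### The lower bound

*Step 1.* Since $q>1+\theta/\beta$, we can fix $\theta'\in(0,\theta)$, $\beta'\in(0,\beta)$ and $\eta>0$ such that $\sigma=\theta+2\eta$ satisfies $\sigma(1/\theta'+1/\beta')\le q$. Call an integer $j$, possibly negative, *$K$-regular* if

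$$Y_i\le K2^{\beta'(j-i)_++\theta'(i-j)_+}\quad\text{for all }i\ge0. \tag{3.5}$$

If $j\ge0$ is $K$-regular, then (2.1) gives

$$\sum_{i\le j}|\zeta_i|\le CKw_j,\qquad\sum_{i>j}|\zeta_i(t)|\le CK2^{-j\theta}t. \tag{3.6}$$

Let $I_i$ be the set of $j$ for which the $i$-th inequality in (3.5) fails, and let $I_i=\emptyset$ for $i<0$. The set $I_i$ is empty if $Y_i\le K$. Otherwise it is an interval of integers containing $i$, and

$$|I_i|\le1+(1/\theta'+1/\beta')\log_2(Y_i/K).$$

Hence $E2^{\sigma|I_i|}\le1+2^\sigma K^{-q}EY_i^q$. Fix $K=K_0$ so large that this is at most $2^\eta$ for all $i$, and that each $j$ is $K_0$-regular with probability at least $1/2$. "Regular" will mean $K_0$-regular.

Almost surely there are infinitely many regular integers of each sign. For negative integers this follows from the Borel–Cantelli lemma. For positive integers it is a tail event of probability at least $1/2$.

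*Step 2.* Let $\Gamma(j_1,j_2)$ be the event that $j_1$ and $j_2$ are regular, while the $n=j_2-j_1-1\ge1$ integers between them are not. On this event, any $I_i$ that meets $(j_1,j_2)$ lies inside it, together with its index $i$. In particular $j_2\ge1$. By (3.6), the event $\Gamma(j_1,j_2)\cap A_\lambda$ implies the following:

(i) $\sum_{j_1<i<j_2}|I_i|\ge n$;

(ii) $\xi_{>j_2}\le(\lambda+C)w_{j_2}$ on $[0,T]$;

(iii) if $j_1\ge0$, then $\xi_{\le j_1}(t)\le\lambda w_0(t)+C2^{-j_1\theta}t$ on $[0,T\wedge2^{j_1}]$.

These three events involve disjoint groups of the $\zeta_i$, so they are independent. By Markov's inequality, (i) has probability at most $2^{(\eta-\sigma)n}=2^{-(\theta+\eta)n}$. By (3.1), (ii) has probability at most $C_\lambda(1\wedge2^{j_2}/T)^\theta$.

Event (iii) has probability at most $C_\lambda(T\wedge2^{j_1})^{-\theta}$. This is trivial for bounded $j_1$. For large $j_1$, intersect (iii) with the independent event (2.3). The intersection implies $\xi\le\lambda w_0$ on $[0,T\wedge2^{j_1}]$, and (3.1) applies.

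Multiplying the three bounds, we obtain

$$P(\Gamma(j_1,j_2)\cap A_\lambda)\le C_\lambda T^{-\theta}2^{-\eta n}. \tag{3.7}$$

A given $j$ belongs to at most $n$ possible gaps of length $n$. An integer within distance $n$ of a regular one is $K_02^n$-regular. Summing (3.7) therefore gives

$$\lim_{K\to\infty}\ \sup_{j\ge0,\,T}T^\theta P(A_\lambda,\ j\text{ is not }K\text{-regular})=0. \tag{3.8}$$

*Step 3.* Put $D=D_{1,T}$ and $\bar Y=\sum_iY_i2^{-i\theta}$. Since $|\xi|\le\bar Y$ on $[0,1]$, we have $D\le2\bar Y$, and $D>0$ implies $M(T)\le\bar Y$.

If 0 is regular, then $\bar Y\le C$. Otherwise some $\Gamma(j_1,j_2)$ with $j_1<0<j_2$ occurs. In that case, regularity of $j_1$ gives

$$\bar Y\le C2^{-j_1\theta}\le C2^{n\theta},$$

while regularity of $j_2$ gives $\bar Y\le C2^{\beta'j_2}\le Cw_{j_2}$. Thus $D>0$ again implies (i) and (ii), the latter with a fixed constant. Hence

$$E[D;\Gamma(j_1,j_2)]\le C2^{-j_1\theta}\,2^{-(\theta+\eta)n}\,(2^{j_2}/T)^\theta\le CT^{-\theta}2^{-\eta n}.$$

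For large $K$, the inequality $\bar Y>K$ forces $n\ge c\log K$. Summing over the gaps, we get

$$\lim_{K\to\infty}\sup_TT^\theta E[D;\bar Y>K]=0. \tag{3.9}$$

Now $E[D;\bar Y\le K]\le2Kp_T(K)$. Together with (2.5) and (3.9), this gives $p_T(K)\ge cT^{-\theta}$ for a sufficiently large $K$.

### The limit

*Step 1.* We first show that a surviving path stays far from the barrier at late times. For every $\lambda\ge1$,

$$\lim_{R\to\infty}\sup_{T\ge R}T^\theta P\{A_\lambda,\ \xi(t)\ge-\lambda w_0(t)\text{ for some }t\in[R,T]\}=0. \tag{3.10}$$

Let $Z=\min_{[R,T]}(-\xi/w_0)$. The event in (3.10) is $\mathcal B=A_\lambda\cap\{|Z|\le\lambda\}$.

Fix $K$, and take a large $j$ with $2^j\le R$. Replace $\zeta_j$ by an independent copy $\zeta_j'$. By (2.4), with probability at least $c$ this copy satisfies

$$-K'u_j\le\zeta_j'\le-(K+1)u_j.$$

If also $Y_j\le K$, the path is lowered by an amount between $u_j$ and $(K+K')u_j$. On $[R,T]$ we have $u_j=2^{j\beta}w_0$. Since the new path has the same law as the old one,

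$$cP(\mathcal B,\ Y_j\le K)\le P(A_\lambda,\ Z\in J_j),\qquad J_j=[2^{j\beta}-\lambda,\ (K+K')2^{j\beta}+\lambda].$$

Given $n$, for large $R$ we can choose $n$ admissible indices $j$ with disjoint intervals $J_j$. For one of them the right-hand side is at most $P(A_\lambda)/n\le C_\lambda T^{-\theta}/n$. By (3.8), $T^\theta P(A_\lambda,Y_j>K)$ is uniformly small for large $K$. Letting first $n$ and then $K$ tend to infinity proves (3.10).

*Step 2.* Regard $(\zeta_j)$ as coordinates on a countable product of path spaces, each with the locally uniform topology. Call a function or event *local* if it depends on finitely many coordinates. Let $P_{\le j}$ be the law of $(\zeta_0,\dots,\zeta_j)$. Put $M=\sup_t\xi(t)$, with $M=\infty$ if the series for $\xi$ does not converge locally uniformly.

Consider the measures

$$\nu_T=T^\theta e^{-M(T)}P.$$

By (3.1), their masses are bounded and $\sup_T\nu_T(M(T)>y)\to0$ as $y\to\infty$. Hence (3.8) and (3.10) remain true with $\nu_T(\cdot)$ in place of $T^\theta P(A_\lambda,\cdot)$.

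Again by (3.1), the density of the first $j+1$ coordinates under $\nu_T$, relative to $P_{\le j}$, is at most

$$\sum_{n\ge1}e^{1-n}T^\theta\psi_j(n+N_j)\le C_j(1+N_j)^{\theta/\beta}.$$

This bound is integrable and does not depend on $T$. Apply the Dunford–Pettis theorem, a diagonal argument and Kolmogorov's extension theorem. Every sequence $T\to\infty$ then has a subsequence along which $\nu_T(\phi)\to\nu(\phi)$ for all bounded measurable local $\phi$, where $\nu$ is a finite measure.

Failure of $K$-regularity is an increasing union of local events. Therefore

$$\lim_{K\to\infty}\sup_{j\ge0}\nu(j\text{ is not }K\text{-regular})=0. \tag{3.11}$$

Fix $j$. Let $\zeta'_0,\dots,\zeta'_j$ be additional independent coordinates with law $P_{\le j}$. A prime on $\xi$ or $M$ indicates that they replace $\zeta_0,\dots,\zeta_j$. Note that

$$|\xi'-\xi|\le2^{jH}(N_j+N_j')w_0.$$

We claim that, along the subsequence, for any bounded local $\phi(\zeta,\zeta')$,

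$$(\phi,\ M(T),\ M[1,T],\ M'(T))\ \Rightarrow\ (\phi,\ M,\ M[1,\infty),\ M'). \tag{3.12}$$

The laws are taken under $\nu_T\otimes P_{\le j}$ on the left and under $\nu\otimes P_{\le j}$ on the right.

Indeed, by (3.6) and regularity, on any bounded interval $\xi$ is uniformly approximated in measure by the local process $\xi_{\le J}$ as $J\to\infty$. This holds under $\nu$, and under $\nu_T$ uniformly in $T$. So $\phi$ and the paths of $\xi,\xi'$ on bounded intervals converge jointly in law. By the portmanteau theorem, (3.10) then implies that $\xi(t)/w_0(t)\to-\infty$ for $\nu$-almost every path. Finally, $N_j$ and $\xi(1)$ are tight. Thus, outside sets of uniformly small measure, all the maxima in (3.12) are attained on a fixed interval $[0,R]$. This proves (3.12).

The integral of $\phi e^{-M'(T)}$ with respect to $\nu_T\otimes P_{\le j}$ equals $T^\theta E[\phi e^{-M(T)-M'(T)}]$. It does not change when $\zeta_i$ and $\zeta_i'$, $i\le j$, are interchanged in $\phi$. By (3.12), the measure $e^{-M'}(\nu\otimes P_{\le j})$ is invariant under this interchange.

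Apply this invariance to $F(\zeta)/Z_j$, where $F\ge0$ is measurable and $Z_j=\int e^{-M}dP_{\le j}$ is a function of $(\zeta_i)_{i>j}$. We find that, for every $j$,

$$\nu=e^{-M}\,(P_{\le j}\otimes\Lambda_j). \tag{3.13}$$

Here $\Lambda_j$ is the $\sigma$-finite measure obtained by multiplying the $\nu$-marginal of $(\zeta_i)_{i>j}$ by $Z_j^{-1}$.

*Step 3.* We show that any two nonzero finite measures $\nu^1,\nu^2$ satisfying (3.11) and (3.13) are proportional. Normalize them to have mass 1. Choose $K$ and $y$ so that

$$G_j=\{j\text{ is }K\text{-regular},\ M\le y\}$$

has measure at least $3/4$ under both, for all $j$. By (2.1) and (3.6), there is $K_2$ independent of $j\ge1$ such that $G_j\subseteq U_j\cap W_j$, where

$$U_j=\{\xi_{\le j}\le y+K_2u_j\},\qquad W_j=\{\xi_{>j+1}\le K_2u_j\}.$$

For $t\le2^j$ this uses the second inequality in (3.6). For $t\ge2^j$ it uses the first one, together with $Y_{j+1}\le2K$ and $\xi\le y$. In the other direction,

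$$U_j\cap W_j\cap\{\zeta_{j+1}\le-4K_2u_{j+1}\}\subseteq\{M\le y\}.$$

Let $j$ be large, and let $\mathcal E$ be an event depending on $\zeta_0,\dots,\zeta_j$. Condition c) and (3.13) with index $j+1$ give

$$\nu^l(\mathcal E\cap G_j)\le P(\mathcal E\cap U_j)\,\Lambda^l_{j+1}(W_j)\le C_2\,\nu^l(\mathcal E),\quad l=1,2,$$

with $C_2$ independent of $j$. Taking $\mathcal E$ to be the whole space, we get $\Lambda^1_{j+1}(W_j)\le2C_2\Lambda^2_{j+1}(W_j)$. Consequently

$$\nu^1(\mathcal E)\le1/4+2C_2^2\,\nu^2(\mathcal E).$$

This holds for all local events, and by approximation for all events. So $\nu^1$ and $\nu^2$ are not mutually singular.

Now let $\rho=d\nu^1/d(\nu^1+\nu^2)$. By (3.13), for each $j$ it coincides almost everywhere with a function of $(\zeta_i)_{i>j}$. Suppose $\rho$ is not constant. Then, for a suitable $x$, the restrictions of $\nu^1+\nu^2$ to $\{\rho>x\}$ and $\{\rho\le x\}$ are nonzero, mutually singular, and satisfy (3.11) and (3.13). We have just excluded this. Hence $\rho$ is constant.

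*Step 4.* The functional $F_n$ now fixes the remaining factor. By (2.5),

$$\nu_T(De^{M(T)})=T^\theta ED\to Hm.$$

On $\{\bar Y\le K\}$ one has $De^{M(T)}\le2Ke^K$. By (3.9), these integrands are therefore uniformly integrable. Using (3.12), we conclude that every limit point satisfies

$$\nu\big((M-M[1,\infty))e^M\big)=Hm>0. \tag{3.14}$$

By Step 3, the limit point is unique. Therefore

$$T^\theta p_T(y)=\nu_T(e^{M(T)};M(T)\le y)\to V(y):=\nu(e^M;M\le y)$$

at all continuity points of $V$, and $V\not\equiv0$.

In discrete time, for $y\ge0$, the event $M(T)\le y$ coincides with $M[1,T]\le y$. To obtain convergence for all $y\ge0$, it suffices to show that $M[1,\infty)$ has no atoms under $\nu$. Since this maximum is attained, it is enough to show that $\xi(t)$ has no atoms for each $t\ge1$.

Replace $\zeta_j$, $2^j\ge t$, as in Step 1. This operation preserves $P_{\le j}\otimes\Lambda_j$. For any $x$ and $y$ it gives

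$$c\,\nu(e^M;\ M\le y,\ \xi(t)=x,\ Y_j\le K)\le\nu\big(e^M;\ M\le y,\ 0<x-\xi(t)\le(K+K')2^{-j\theta}t\big).$$

The right-hand side tends to 0 as $j\to\infty$. Letting $K\to\infty$ and using (3.11), and then letting $y\to\infty$, we get $\nu(\xi(t)=x)=0$.

Moreover, in discrete time $M>M[1,\infty)$ forces $M=0$. Hence (3.14) gives $V(0)>0$. Proposition 2 is proved.

By Lemmas 4 and 5, Proposition 2 applies to (1.2) and (1.4). For (1.4) this is the assertion of Proposition 1. For (1.2), choose a continuity point $y_0>0$ with $V(y_0)>0$. Self-similarity gives $p_T(y)=p_{T(y_0/y)^{1/H}}(y_0)$. Proposition 1 follows, with $\kappa=V(y_0)\,y_0^{-(1-H)/H}$. ∎
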